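\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title{Connecting orbits between Legendrian submanifolds beyond the Tonelli case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_-$ be an invariant Legendrian submanifold of a contact Hamiltonian flow and $\Lambda_0$ a second Legendrian submanifold. For graphs and Tonelli Hamiltonians, Jin, Yan and Zhao gave a homotopy condition under which (1) the images of $\Lambda_0$ accumulate on all of $\Lambda_-$, and (2) some orbit from $\Lambda_0$ converges to $\Lambda_-$. We prove (1) for every complete Hamiltonian and in every orderable Legendrian isotopy class, with a sharp exponential rate in the non-degenerate case. We prove (2) under either a weak stability assumption or a weak convexity assumption, and show by explicit examples that it can fail when both are dropped.
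\end{abstract}

\section{Introduction}

Throughout, $(\Sigma,\ker\alpha)$ is a connected cooriented contact manifold of dimension at least three, $\cR$ is the Reeb field of $\alpha$, and $\dist$ is a Riemannian distance. Contactomorphisms preserve the coorientation. The basic example is $J^1M=T^*M\times\R$, where $M$ is a closed connected Riemannian manifold, with coordinates $(q,p,u)$ and $\alpha=du-p\,dq$. In that example,
\begin{itemize}
\item $j^1f=\{(q,d_qf,f(q)):q\in M\}$ is the Legendrian graph of $f\in C^\infty(M)$;
\item in particular $j^1c=\{p=0,\ u=c\}$ for a constant $c$.
\end{itemize}

\subsection{Contact Hamiltonian systems as models of relaxation}

A function $H\in C^\infty(\Sigma)$ determines a contact vector field $X_H$ by $\alpha(X_H)=-H$. On $J^1M$ its equations are
\begin{equation}\label{ch}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH-p\,\partial_uH,\qquad \dot u=\langle p,\partial_pH\rangle-H.
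\end{equation}
We write $\varphi^t_H$ for the flow. Since $\dot H=-dH(\cR)H$, the sign of $H$ is constant along each orbit. In the contact model of thermodynamics \cite{EP}, the equilibrium states form a Legendrian submanifold, and $\varphi_H^t$ describes what happens after a perturbation.

\begin{definition}
A \textbf{system} is a pair $(H,\Lambda_-)$, where $X_H$ is complete and $\Lambda_-\subset\{H=0\}$ is a closed connected Legendrian submanifold. Then $\Lambda_-$ is invariant. A point $\sigma$ \textbf{relaxes} if $\dist(\varphi^t_H\sigma,\Lambda_-)\to0$ as $t\to+\infty$, or equivalently if $\omega(\sigma)$ is a nonempty subset of $\Lambda_-$.
\end{definition}

\subsection{The question of global stability and earlier answers}

Following Prigogine, Entov and Polterovich \cite{EP} ask how far from equilibrium relaxation persists. For Legendrian initial sets the problem is as follows.

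\begin{question}\label{question}
Which closed Legendrian submanifolds $\Lambda_0$ contain a relaxing point?
\end{question}

They find such a point when $(\Lambda_0,\Lambda_-)$ is robustly interlinked. They also need $H$ to keep one sign on an entire domain bounded by part of $\{H=0\}$, conditions involving $dH(\cR)$, and, at least from one side, the local stability assumption
\begin{itemize}
\item[\textbf{(H1)}] every point in some neighborhood of $\Lambda_-$ relaxes.
\end{itemize}

Jin, Yan and Zhao \cite{JYZ1} treat graphs $\Lambda_-=j^1u_-$ and $\Lambda_0=j^1u_0$ in $J^1M$. They use the variational principle of \cite{WWY} and hence the Tonelli assumption
\begin{itemize}
\item[\textbf{(H2)}] $\partial^2_{pp}H$ is everywhere positive definite and $H$ is superlinear in $p$.
\end{itemize}
Their main result \cite[Theorem 1.7]{JYZ1} supposes that $u_0$ and $u_-$ lie between $\underline V(\cdot,0)$ and $\overline V(\cdot,0)$. Here $\underline V(\cdot,s)$ and $\overline V(\cdot,s)$, $s\in[0,1]$, are smooth homotopies ending at $u_-$, with $H<0$ on $j^1\underline V(\cdot,s)$ and $H>0$ on $j^1\overline V(\cdot,s)$ for $s<1$. One of the two may be replaced by the constant homotopy $u_-$. Under (H2) they conclude that
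\begin{enumerate}[(1)]
\item $\Lambda_-\subset\overline{\bigcup_{t\ge0}\varphi^t_H(\Lambda_0)}$;
\item $\Lambda_0$ contains a relaxing point.
\end{enumerate}
Their Theorem 1.9 obtains (2) from (H1) and (H2) together. There the homotopies need only be continuous, with smooth initial functions, and the sign condition becomes
\begin{equation}\label{primed}
H<0\ \text{ on } j^1\underline V(\cdot,0),\qquad H(q,d_qu_-,\underline V(q,s))<0\ \text{ for } s<1,
\end{equation}
with the opposite inequalities for $\overline V$.

The sequel \cite[Theorem A]{JYZ2} proves analogues of (1) and (2) whenever the solution semigroup converges, and allows a non-smooth limit. It retains (H2), and its authors ask whether their standing assumptions can be weakened. Exponential convergence of the semigroup is studied in \cite{JYZ3,NY}, again for convex Hamiltonians. In this paper $\Lambda_-$ is smooth, as in \cite{EP,JYZ1}, and we examine how much of (H2) each conclusion needs.

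\subsection{Main results}

We replace the comparison of functions by the order on Legendrian submanifolds, which goes back to \cite{ElP,CFP,CN1}. Let $\cL$ be the Legendrian isotopy class of $\Lambda_-$. The \textbf{speed} of a smooth Legendrian isotopy $L_s=\iota_s(\Lambda_-)$ is the function $\alpha(\partial_s\iota_s)\circ\iota_s^{-1}$ on $L_s$. Write $L\preceq L'$ (resp.\ $L\prec L'$) if some isotopy from $L$ to $L'$ has non-negative (resp.\ positive) speed.

The class $\cL$ is \textbf{orderable} if no $L\in\cL$ satisfies $L\prec L$; this is equivalent to $\preceq$ being a partial order \cite[Proposition 4.7]{CN3}. The class of the zero section of $J^1M$ is orderable \cite{CFP,CN1}. In it, $j^1f\preceq j^1g$ means $f\le g$, and $j^1f\prec j^1g$ means $f<g$. Further orderable classes are listed in \cite{AA1,CN3}.

\begin{definition}
A \textbf{lower barrier} is either $\Lambda_-$ itself or the initial term $K_0$ of a Legendrian isotopy $(K_s)_{s\in[0,1]}$ with $K_1=\Lambda_-$ and $H<0$ on $K_s$ for all $s<1$. An \textbf{upper barrier} is defined in the same way with $H>0$.
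\end{definition}

This is the homotopy condition of \cite{JYZ1}, except that the $K_s$ need not be graphs. Put
\[
\Lambda_t=\varphi^t_H(\Lambda_0),\qquad D(t)=\max_{\sigma\in\Lambda_-}\dist(\sigma,\Lambda_t),\qquad \lambda_-=\min_\mu\int dH(\cR)\,d\mu,
\]
where $\mu$ runs over the invariant probability measures on $\Lambda_-$. Our first theorem shows that conclusion (1) needs neither convexity, nor growth conditions, nor graphs.

\begin{theorem}\label{main1}
Let $(H,\Lambda_-)$ be a system with $\cL$ orderable. Suppose that $A\preceq\Lambda_0\preceq B$ for a lower barrier $A$ and an upper barrier $B$. Then:
\begin{enumerate}[(a)]
\item $D(t)\to0$ as $t\to+\infty$;
\item if $0<\lambda<\lambda_-$, there is $C$ such that $D(t)\le Ce^{-\lambda t/2}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (a) fails in every non-orderable class, so its validity characterizes orderability. The exponent $\lambda_-/2$ cannot be increased. See Section \ref{sharp}.
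\end{remark}

For conclusion (2) we weaken (H1) to stability under a single one-parameter family of perturbations:
\begin{itemize}
\item[\textbf{(H1$'$)}] there is a Legendrian isotopy $(Y_c)_{c\in[-1,1]}$ of positive speed, with $Y_0=\Lambda_-$, all of whose points relax.
\end{itemize}
Short Reeb translates of $\Lambda_-$ show that (H1) implies (H1$'$). The converse is false by Example \ref{saddle}.

\begin{theorem}\label{main2}
Let $(H,\Lambda_-)$ be a system satisfying \textup{(H1$'$)}, let $A$ be a lower barrier and $B$ an upper barrier. If $\Lambda_0\in\cL$ satisfies one of the conditions
\begin{enumerate}[(i)]
\item $\Lambda_0\preceq B$ and $\Lambda_0\not\prec A$,
\item $A\preceq\Lambda_0$ and $B\not\prec\Lambda_0$,
\end{enumerate}
then $\Lambda_0$ contains a relaxing point.
\end{theorem}

\begin{remark}
The hypotheses of Theorem \ref{main1} imply both (i) and (ii). For graphs in $J^1M$, condition (i) says that $u_0\le\overline V(\cdot,0)$ everywhere and that $u_0\ge\underline V(\cdot,0)$ at \emph{one point}.
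\end{remark}

Next we drop stability. Let $\Sigma=J^1M$ and $\Lambda_-=j^1u_-$, and weaken (H2) to
\begin{itemize}
\item[\textbf{(H2$'$)}] $\partial^2_{pp}H$ is positive semidefinite everywhere, and positive definite at the points of $\Lambda_-$.
\end{itemize}

\begin{definition}\label{admissible}
A function $v\in C^\infty(M)$ is \textbf{sub-admissible} if $v=u_-$, or if $H<0$ on $j^1v$ and there is $W\in C^\infty(M\times[0,1])$ such that $W(\cdot,0)\le v$, $W(\cdot,1)=u_-$ and
\[
H(q,\partial_qW,W)<0\quad\text{at all } (q,s)\in M\times[0,1) \text{ with } W(q,s)\ge v(q).
\]
Reversing all four inequalities defines \textbf{super-admissible} functions.
\end{definition}

\begin{theorem}\label{main3}
Let $(H,j^1u_-)$ be a system on $J^1M$ satisfying \textup{(H2$'$)}, and let $\underline v$ be sub-admissible.
\begin{enumerate}[(a)]
\item If $\Lambda_0=j^1u_0$ and $\underline v\le u_0\le\overline v$ for a super-admissible $\overline v$, then $D(t)\to0$ and $\Lambda_0$ contains a relaxing point.
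\item If $\Lambda_0\in\cL$ lies in $\{u\ge\underline v(q)\}$ and $\Lambda_-\not\prec\Lambda_0$, then $\Lambda_0$ contains a relaxing point.
\end{enumerate}
\end{theorem}

\begin{remark}\label{contains}
Part (a) contains both main theorems of \cite{JYZ1}, and it removes (H1) from the second. For the first, take $W=\underline V$. Under \eqref{primed}, take $W=u_--(1-s)c$ with $c$ large: by continuity, each value in $[\underline V(q,0),u_-(q))$ equals $\underline V(q,s')$ for some $s'<1$. Upper bounds are treated in the same way. For graphs, part (b) replaces the upper bound by the condition that $u_0\le u_-$ at one point.
\end{remark}

In view of Theorem \ref{main1} one might expect that (2) also holds with no assumption of this kind. This is false, and neither half of (H2$'$) can be omitted.

\begin{theorem}\label{main4}
There are two systems $(H,j^10)$ on $J^1\mathbb S^1$, each with a smooth function $u_0>0$, such that
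\begin{itemize}
\item $uH(q,0,u)>0$ for $u\ne0$, and $\partial_uH>0$ on $j^10$;
\item every orbit starting on $j^1u_0$ converges to a fixed point outside $j^10$.
\end{itemize}
In the first system $H$ is convex and superlinear in $p$. In the second, $\partial^2_{pp}H>0$ on $j^10$.
\end{theorem}

Constant functions provide the required homotopies in these examples. So conclusion (2) of \cite[Theorem 1.7]{JYZ1} becomes false if ``definite'' is changed to ``semidefinite'' in (H2), while conclusion (1) survives the deletion of (H2).

\subsection{Plan of the paper}

Section 2 collects the tools. Section 3 gives mechanisms that turn bounds on $\Lambda_t$ into orbits approaching $\Lambda_-$. Section 4 derives such bounds from the homotopy conditions and proves Theorems \ref{main1}, \ref{main2} and \ref{main3}. Section 5 contains applications and examples, including the proof of Theorem \ref{main4}.

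\section{Order on Legendrian submanifolds and global characteristics}

The results of this section are known. We include the short proofs.

\subsection{Positive isotopies}

The speed of $j^1f_s$ is $\partial_sf_s$. If a contact isotopy $g_s$ is generated by vector fields $Z_s$, the speed of $g_s(L_s)$ is $\alpha(Z_s)$ plus a positive multiple of the speed of $L_s$.

We use isotopy extension \cite[Section 2.6]{Ge} in the following form. Let $(L_s)_{s\in[0,1]}$ be an isotopy of closed, possibly disconnected, Legendrian submanifolds. Extend its speed to compactly supported functions $G_s$ on $\Sigma$. Then the contact isotopy with $\alpha(Z_s)=G_s$ satisfies $g_s(L_0)=L_s$. We may take $G_s\ge0$ if the speed is non-negative. We may take $G_s$ supported in any neighborhood of a compact set outside which the speed vanishes.

The relations $\preceq$ and $\prec$ are invariant under contactomorphisms, and $\preceq$ is transitive by concatenation. For the next lemma compare \cite{CN3,CN4}.

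\begin{lemma}\label{order}
Let $A,B,C\in\cL$, and let $A_s$ and $B_s$ be isotopies in $\cL$, parametrized by an interval containing $0$.
\begin{enumerate}[(1)]
\item \textbf{(Transitivity)} If $A\prec B\preceq C$ or $A\preceq B\prec C$, then $A\prec C$.
\item \textbf{(Openness)} If $A_0\prec B_0$, then $A_s\prec B_{s'}$ for all $s,s'$ near $0$.
\item \textbf{(No crossing)} If $A_s\cap B_s=\emptyset$ for all $s$, each of the relations $A_s\preceq B_s$ and $A_s\prec B_s$ holds either for all $s$ or for none.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $L_\tau$, $\tau\in[0,1]$, be the positive isotopy, and extend the non-negative one to a contact isotopy $g_\tau$ with $G_\tau\ge0$. A positive isotopy from $A$ to $C$ is $g_\tau(L_\tau)$ in the first case and $g_\tau g_1^{-1}(L_\tau)$ in the second.

(2) Let $L_\tau$ be a positive isotopy from $A_0$ to $B_0$, and extend $A_s,B_s$ to contact isotopies $g_s,h_s$. The isotopy $\tau\mapsto g_{(1-\tau)s}h_{\tau s'}(L_\tau)$ joins $A_s$ to $B_{s'}$. It is $C^1$-close to $L_\tau$, hence positive, when $s$ and $s'$ are small.

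(3) Extend the isotopy $A_s\cup B_s$ to a contact isotopy and use invariance.
\end{proof}

\subsection{Graphs near the equilibria}

Put $M=\Lambda_-$. By the Legendrian neighborhood theorem in its form-preserving version \cite{Ge}, we identify a neighborhood $N$ of $\Lambda_-$ with $\{|p|<r_0,\ |u|<r_0\}\subset J^1M$, so that $\alpha=du-p\,dq$ and $\Lambda_-=j^10$. The set $\cF=\{f\in C^\infty(M):j^1f\subset N\}$ is convex and $C^1$-open, and contains $0$. If $\Sigma=J^1M$ and $\Lambda_-=j^1u_-$, the translation
\begin{equation}\label{translate}
(q,p,u)\mapsto(q,\ p-d_qu_-,\ u-u_-(q))
\end{equation}
allows us to take $N=\Sigma$ and $\cF=C^\infty(M)$.

For $J^1M$ the next lemma is \cite[Corollary 5.4]{CN1}. In general it is a form of the local flatness theorem of Allais and Arlove \cite{AA2}.

\begin{lemma}\label{graphs}
Suppose that $\cL$ is orderable and $f,g\in\cF$. Then $j^1f\preceq j^1g$ if and only if $f\le g$, and $j^1f\prec j^1g$ if and only if $f<g$.
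\end{lemma}

\begin{proof}
Linear interpolation proves both ``if'' statements. By openness it remains to exclude that $j^1f\preceq j^1g$ while $h=f-g$ is positive somewhere. Suppose this happens. After subtracting a small positive constant from $f$, we may assume by Sard's theorem that $0$ is a regular value of $h$.

\textbf{Claim.} Let $f',g'\in\cF$ satisfy $f'-g'=\rho\cdot(h\circ\psi)$, where $\rho>0$ is smooth and $\psi$ is a diffeomorphism of $M$ isotopic to the identity. Then $j^1f'\preceq j^1g'$.

Take an isotopy $\psi_s$ from the identity to $\psi$, and set
\[
g_s=(1-s)g+sg',\qquad f_s=g_s+(1-s+s\rho)\,(h\circ\psi_s).
\]
Choose a smooth $\tau:[0,1]\to(0,1]$ with $\tau(0)=\tau(1)=1$ and $\tau(s)f_s\in\cF$ for all $s$. Zero is a regular value of $\tau(s)(f_s-g_s)$, which means that $j^1(\tau(s)f_s)$ and $j^1(\tau(s)g_s)$ are disjoint. Lemma \ref{order}(3) proves the claim.

Since $M$ is compact and connected, there are $\psi_1,\dots,\psi_k$ isotopic to the identity such that the sets $\{h\circ\psi_i>0\}$ cover $M$. A subordinate partition of unity $(\chi_i)$ satisfies $\sum\chi_i\,(h\circ\psi_i)>0$. Choose first $\eta>0$ and then $\delta>0$ so small that the functions
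\[
F_j=\delta\sum_{i\le j}(\chi_i+\eta)\,(h\circ\psi_i),\qquad 0\le j\le k,
\]
belong to $\cF$ and $F_k>0$. The claim gives $j^1F_k\preceq\dots\preceq j^1F_0=\Lambda_-\prec j^1F_k$. This contradicts orderability.
\end{proof}

\subsection{Characteristics of Tonelli Hamiltonians}

The following result is used only for Theorem \ref{main3}. It combines \cite[Proposition 4.4]{WWY} with \cite[Theorem 2.12]{JYZ1}; see also \cite[Section 2.2]{JYZ2}.

\begin{proposition}\label{tonelli}
Let $G\in C^\infty(J^1M)$ satisfy \textup{(H2)}, with $\partial_uG$ bounded, and let $u_0\in C^\infty(M)$. The problem
\[
\partial_tU+G(q,\partial_qU,U)=0,\qquad U(\cdot,0)=u_0
\]
has a unique continuous viscosity solution. For every $\bar q\in M$ and $T>0$, some orbit segment of $X_G$ starts on $j^1u_0$ and satisfies $q(T)=\bar q$ and $u(t)=U(q(t),t)$ for $0\le t\le T$.
\end{proposition}

\begin{lemma}\label{compare}
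In this setting let $w\in C(M\times[0,T])$ satisfy $u_0\le w(\cdot,0)$. Suppose that for each point there is a smooth $\phi\ge w$ such that, at that point, $\phi=w$ and $\partial_t\phi+G(q,\partial_q\phi,\phi)\ge0$. Then $U\le w$.
\end{lemma}

\begin{proof}
Fix $\kappa>\sup|\partial_uG|$. If the conclusion fails, then for small $\eta>0$ the function $e^{-\kappa t}(U-w)-\eta/(T-t)$ has a positive maximum $m$, attained at a point with $0<t<T$. Take $\phi$ for this point and put $\delta(t)=e^{\kappa t}(m+\eta/(T-t))>0$. Then $\phi+\delta$ touches $U$ from above there, and $\dot\delta\ge\kappa\delta$. As $U$ is a subsolution,
\[
0\ge\partial_t\phi+\dot\delta+G(q,\partial_q\phi,\phi+\delta)\ge(\kappa-\sup|\partial_uG|)\,\delta>0,
\]
which is absurd.
\end{proof}

\section{Connecting a Legendrian submanifold to the equilibria}

\subsection{Connecting mechanism I: order bounds}

A Legendrian submanifold which is squeezed in the order between two small translates of $\Lambda_-$ may have parts far from $\Lambda_-$. Nevertheless it passes near each point of $\Lambda_-$. The following statement is a quantitative relative of the non-degeneracy theorems in \cite{AA1,Na}. The idea of testing with a locally supported flow is familiar from the $\gamma$-supports of Lagrangian submanifolds \cite{Vi}, which are applied to conformally symplectic dynamics in \cite{AHV}.

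\begin{theorem}\label{squeeze}
Suppose that $\cL$ is orderable. There are $C,\epsilon_0>0$ such that, if $0<\epsilon<\epsilon_0$ and $j^1(-\epsilon)\preceq L\preceq j^1\epsilon$, then $\dist(\sigma,L)\le C\sqrt\epsilon$ for every $\sigma\in\Lambda_-$.
\end{theorem}

\begin{proof}
Let $\sigma=(q_0,0,0)$. Fix a smooth $\zeta:\R\to[0,1]$ supported in $(-1,1)$ with $\zeta(0)=1$, and put
\[
b(q)=3\epsilon\,\zeta\big(\dist_M(q,q_0)^2/\epsilon\big).
\]
Then $|db|\le6\sqrt\epsilon\,\max|\zeta'|$. If $\epsilon_0$ is small, independently of $q_0$, the functions $sb-\epsilon$ with $s\in[0,1]$ are smooth and belong to $\cF$. The isotopy $j^1(sb-\epsilon)$ has speed $b$, which vanishes outside the compact set
\[
Q=\{(q,\ s\,d_qb,\ sb(q)-\epsilon):q\in\operatorname{supp}b,\ s\in[0,1]\}.
\]
This set lies within distance $C\sqrt\epsilon$ of $\sigma$, with $C$ independent of $q_0$ and $\epsilon$.

Suppose that $L\cap Q=\emptyset$. Isotopy extension then gives a contactomorphism which fixes $L$ and sends $j^1(-\epsilon)$ to $j^1(b-\epsilon)$. Hence $j^1(b-\epsilon)\preceq L\preceq j^1\epsilon$. Lemma \ref{graphs} gives $b\le2\epsilon$, although $b(q_0)=3\epsilon$. So $L$ meets $Q$.
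\end{proof}

\subsection{Connecting mechanism II: pointwise bounds}

In this subsection $(H,j^10)$ is a system on $J^1M$ satisfying (H2$'$).

\begin{definition}\label{fence}
An \textbf{upper fence} is a function $\overline w$ on $M\times[0,\infty)$ which is either zero or of the form $\min\{v,w\}$, where $v(q)$ and $w(q,t)$ are smooth, $w(\cdot,t)\to0$ uniformly as $t\to\infty$, and
\[
H>0\ \text{ on } j^1v,\qquad \partial_tw+H(q,\partial_qw,w)>0\ \text{ on }\{w\le v\}.
\]
A \textbf{lower fence} $\underline w$ is defined with $\max$ in place of $\min$ and the three inequalities reversed.
\end{definition}

Convexity keeps every orbit above a lower fence. The same inequality underlies the Lyapunov function of \cite{JY}.

\begin{lemma}\label{below}
If an orbit satisfies $u(t)\ge\underline w(q(t),t)$ at $t=0$, it does so for all $t\ge0$. Also, the set $\{u>0\}$ is forward invariant.
\end{lemma}

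\begin{proof}
For smooth $\phi(q,t)$, equations \eqref{ch} and convexity give
\[
\frac d{dt}\big(u-\phi(q,t)\big)=\langle p-\partial_q\phi,\partial_pH\rangle-H-\partial_t\phi\ge-H(q,\partial_q\phi,u)-\partial_t\phi.
\]
With $\phi=0$ this yields $\dot u\ge-C|u|$ on each compact time interval, because $H(q,0,0)=0$. So both $u\ge0$ and $u>0$ persist.

Now let $\underline w=\max\{v,w\}$. Taking $\phi=v$, we see that $u-v$ has positive derivative at each of its zeros, so $u\ge v$ persists. At a zero of $u-w$ we therefore have $w\ge v$, and the derivative of $u-w$ is positive there. So $u\ge w$ persists as well.
\end{proof}

An upper fence confines only some of the orbits. We find them by approximation.

\begin{lemma}\label{above}
Let $u_0\le\overline w(\cdot,0)$. For every $\bar q\in M$ and $T>0$, some orbit starting on $j^1u_0$ satisfies $q(T)=\bar q$ and $u(t)\le\overline w(q(t),t)$ for $0\le t\le T$.
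\end{lemma}

\begin{proof}
By completeness there is $R>0$ such that $\Omega=\{|p|<R,\ |u|<R\}$ contains $\varphi^t_H(j^1u_0)$ for $0\le t\le T$. If $\overline w=\min\{v,w\}$, enlarge $R$ so that $\Omega$ also contains $j^1v$ and $j^1w(\cdot,t)$ for these $t$.

Let $\theta\in C_c^\infty(\R)$ equal the identity on $[-R,R]$, and put $\tilde H(q,p,u)=H(q,p,\theta(u))$. This function is bounded wherever $|p|$ is bounded. So there is a smooth convex non-decreasing function $\beta$ with
\[
\beta(|p|^2)\le\tilde H-1\ \text{ for }|p|\le R,\qquad\beta(|p|^2)\ge\tilde H+1\ \text{ for }|p|\ge2R.
\]
Let $m$ be smooth and convex, with $m(y)=0$ for $y\le-1$ and $m(y)=y$ for $y\ge1$. The function $(a,b)\mapsto a+m(b-a)$ is convex, and non-decreasing in each variable. Hence
\[
G=\tilde H+m\big(\beta(|p|^2)-\tilde H\big)
\]
is convex in $p$. It equals $H$ on $\Omega$, and equals $\beta(|p|^2)$ for $|p|\ge2R$. Therefore $G_k=G+|p|^2/k$ satisfies the assumptions of Proposition \ref{tonelli}. Let $U_k$ be the corresponding solution.

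We have $G_k(q,0,0)=0$. By compactness, the strict inequalities of Definition \ref{fence} hold for $G_k$ and $0\le t\le T$ when $k$ is large. Lemma \ref{compare}, with $\phi$ equal to $0$, $v$ or $w$, gives $U_k\le\overline w$ on $M\times[0,T]$. Proposition \ref{tonelli} now provides orbits of $X_{G_k}$ with the required properties.

Along a subsequence their initial points converge to some $\sigma\in j^1u_0$. The $X_H$-orbit of $\sigma$ stays in $\Omega$ up to time $T$, and $X_{G_k}\to X_H$ in $C^1$ on $\Omega$. So the orbits converge to this one uniformly on $[0,T]$, and it inherits both properties.
\end{proof}

Definiteness along $\Lambda_-$ enters only in the next lemma.

\begin{lemma}\label{momentum}
For every $r>0$ there is $\eta>0$ such that any orbit with $|u|\le\eta$ on a time interval $[T-1,T]$ satisfies $|p(T)|<2r$.
\end{lemma}

\begin{proof}
We have $\dot u=\ell(q,p,u)$, where $\ell=\langle p,\partial_pH\rangle-H$. Moreover $\ell(q,0,0)=0$ and
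\[
\frac d{d\tau}\ell(q,\tau p,u)=\tau\,\partial^2_{pp}H(q,\tau p,u)(p,p)\ge0\qquad(\tau\ge0).
\]
By (H2$'$), $\ell(q,p,0)>0$ for $p\ne0$. So there is $\delta>0$ with $\ell\ge\delta$ on $\{|p|=r,\ |u|\le\delta\}$. By monotonicity along rays, the same bound holds on $\{|p|\ge r,\ |u|\le\delta\}$.

The derivative of $|p|$ along $X_H$ is bounded on the compact set $\{r\le|p|\le2r,\ |u|\le\delta\}$. Hence there is $\tau_0\in(0,1]$ such that an orbit in $\{|u|\le\delta\}$ needs time at least $\tau_0$ to pass from $|p|=r$ to $|p|=2r$. Set $\eta=\delta\tau_0/3$. If $|p(T)|\ge2r$, then $|p|\ge r$ on $[T-\tau_0,T]$. On that interval $u$ increases by at least $3\eta$, contrary to $|u|\le\eta$.
\end{proof}

\begin{theorem}\label{mechanism}
Let $\Lambda_0\in\cL$ lie in $\{u\ge\underline w(q,0)\}$ for a lower fence $\underline w$.
\begin{enumerate}[(a)]
\item If $\Lambda_0=j^1u_0$ with $u_0\le\overline w(\cdot,0)$ for an upper fence $\overline w$, then $D(t)\to0$ and $\Lambda_0$ contains a relaxing point.
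\item If $\Lambda_-\not\prec\Lambda_0$, then $\Lambda_0$ contains a relaxing point.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{momentum}, a point relaxes as soon as $u(t)\to0$ along its orbit.

(a) There is a function $e(t)\to0$ with $\underline w(\cdot,t)\ge-e(t)$ and $\overline w(\cdot,t)\le e(t)$. Let $E_T$ be the compact set of points of $\Lambda_0$ whose orbits satisfy $|u(t)|\le e(t)$ for $0\le t\le T$. By Lemmas \ref{below} and \ref{above}, $\varphi^T_H(E_T)$ projects onto $M$. By Lemma \ref{momentum}, the maximum of $|p|+|u|$ on $\varphi^T_H(E_T)$ tends to $0$. Thus $D(T)\to0$. The sets $E_T$ are nonempty and decreasing, so they have a common point, and this point relaxes.

(b) This time let $E_T$ be the compact set of points of $\Lambda_0$ whose orbits satisfy $u(T)\le0$. These sets decrease by Lemma \ref{below}. Along the orbit of a common point we have $\underline w(q(t),t)\le u(t)\le0$, so such a point relaxes. It remains to show that $E_T\ne\emptyset$.

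Otherwise $\Lambda_T\subset\{u>0\}$. An isotopy from $\Lambda_-$ to $\Lambda_T$ stays in $\{u>-c\}$ for some $c>0$. Since $j^1(-c)\prec\Lambda_-$, Lemma \ref{order}(3) gives $j^1(-c)\prec\Lambda_T$. We can raise $j^1(-c)$ to $\Lambda_-$ without meeting $\Lambda_T$, so the same lemma gives $\Lambda_-\prec\Lambda_T$. Applying $\varphi^{-T}_H$ we obtain $\Lambda_-\prec\Lambda_0$, a contradiction.
\end{proof}

\section{Homotopy criteria and proofs of the main theorems}

\subsection{Criterion I: barriers}

Here $(H,\Lambda_-)$ is an arbitrary system. The next proposition takes the place of the convergence of the solution semigroup in \cite[Theorem 4.1]{JYZ1}. Its proof needs no compactness of the family $(\Lambda_t)$.

\begin{proposition}\label{sliding}
Let $A$ be a lower barrier, $B$ an upper barrier, and $L^-\prec\Lambda_-\prec L^+$. Then for all sufficiently large $t$,
\[
L^-\prec\varphi^t_H(A)\qquad\text{and}\qquad\varphi^t_H(B)\prec L^+.
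\]
\end{proposition}

\begin{proof}
We treat $A$; for $B$ reverse all relations. The case $A=\Lambda_-$ follows from invariance. Otherwise let $(K_s)$ be the isotopy with $K_0=A$. By openness, $L^-\prec K_{s_*}$ for some $s_*\in(0,1)$.

For $s<1$ the isotopy $t\mapsto\varphi^t_H(K_s)$ has speed $-H$. This is positive, because the flow preserves the sign of $H$. Thus $K_s\prec\varphi^1_H(K_s)$. By openness, each $s\in[0,s_*]$ has a neighborhood such that $K_{s'}\prec\varphi^1_H(K_{s''})$ for all $s',s''$ in it. By compactness there is a partition $0=s_0<\dots<s_n=s_*$ with $K_{s_{i+1}}\prec\varphi^1_H(K_{s_i})$ for all $i$. Invariance and transitivity now give, for $t\ge n$,
\[
L^-\prec K_{s_n}\prec\varphi^1_H(K_{s_{n-1}})\prec\dots\prec\varphi^n_H(K_0)\preceq\varphi^t_H(K_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) We have $\varphi^t_H(A)\preceq\Lambda_t\preceq\varphi^t_H(B)$. For each small $\epsilon>0$, Proposition \ref{sliding} gives $j^1(-\epsilon)\prec\Lambda_t\prec j^1\epsilon$ for large $t$. Then $D(t)\le C\sqrt\epsilon$ by Theorem \ref{squeeze}.

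(b) Work in $N$. On $\Lambda_-=M$ put $a=dH(\cR)=\partial_uH(q,0,0)$ and $Z=X_H=\partial_pH(q,0,0)$, and let $\psi^t$ be the flow of $Z$. There is $S>0$ such that
\[
a_S:=\frac1S\int_0^Sa\circ\psi^t\,dt>\lambda\quad\text{on }M.
\]
Indeed, otherwise a limit of averages over longer and longer orbit segments would be an invariant probability measure with $\int a\,d\mu\le\lambda<\lambda_-$. Define
\[
\rho=\exp\Big(\frac1S\int_0^S(S-t)\,a\circ\psi^t\,dt\Big).
\]
Integration by parts gives $d\rho(Z)=(a_S-a)\rho$. Hence, as $c\to0$,
\[
H(q,c\,d_q\rho,c\rho)=c\,\big(a\rho+d\rho(Z)\big)+O(c^2)=c\,a_S\,\rho+O(c^2).
\]
So there is $c_0>0$ such that, for $0<|c|\le c_0$, we have $c\rho\in\cF$ and $H-\lambda c\rho$ has the sign of $c$ on $j^1(c\rho)$.

Put $L^\pm_t=j^1(\pm c_0e^{-\lambda t}\rho)$. Since $\varphi_H^{-t}$ preserves $X_H$, the speed of $\varphi^{-t}_H(L^\pm_t)$ is a positive multiple of the value of $H\mp\lambda c_0e^{-\lambda t}\rho$ at the corresponding point of $L^\pm_t$. It is therefore positive for $L^+_t$ and negative for $L^-_t$. It follows that
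\[
L^-_t\preceq\varphi^t_H(L^-_0),\qquad\varphi^t_H(L^+_0)\preceq L^+_t\qquad(t\ge0).
\]
By Proposition \ref{sliding}, $L^-_0\preceq\Lambda_T\preceq L^+_0$ for some $T$. Hence $L^-_t\preceq\Lambda_{T+t}\preceq L^+_t$ for all $t\ge0$. Theorem \ref{squeeze} with $\epsilon=c_0e^{-\lambda t}\max\rho$ gives the estimate for large times. Enlarging $C$ gives it for all times.
\end{proof}

The intersection argument in the next proof is of the same kind as the spectrality theorem of Allais and Arlove \cite{AA1}, who also apply their selectors to interlinking.

\begin{proof}[Proof of Theorem \ref{main2}]
Since $Y_{-1}\prec\Lambda_-\prec Y_1$, Proposition \ref{sliding} gives a time $t$ with $Y_{-1}\prec\varphi^t_H(A)$ and $\varphi^t_H(B)\prec Y_1$. It suffices to show that $\Lambda_t$ meets some $Y_c$, because the image of an intersection point under $\varphi_H^{-t}$ is a relaxing point of $\Lambda_0$. Suppose that it meets none.

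Under (i) we have $\Lambda_t\preceq\varphi^t_H(B)\prec Y_1$. Lemma \ref{order}(3) gives $\Lambda_t\prec Y_{-1}\prec\varphi^t_H(A)$. So $\Lambda_0\prec A$, which is excluded.

Under (ii) we have $Y_{-1}\prec\Lambda_t$. The same lemma gives $\varphi^t_H(B)\prec Y_1\prec\Lambda_t$. So $B\prec\Lambda_0$, which is also excluded.
\end{proof}

\subsection{Criterion II: admissible functions}

\begin{proof}[Proof of Theorem \ref{main3}]
The translation \eqref{translate} preserves $\alpha$ and all the hypotheses, so assume $u_-=0$. By Theorem \ref{mechanism} it suffices to show that every super-admissible (resp.\ sub-admissible) $v$ is the initial value of an upper (resp.\ lower) fence. The two cases are symmetric. For $v=0$ we use the zero fence.

Let $v\neq0$ be super-admissible, with homotopy $W$. For each $s_*<1$, the function $H(q,\partial_qW,W)$ has a positive lower bound on the compact set $\{s\le s_*,\ W\le v\}$. So there is a smooth function $\nu$ on $[0,1)$ with $0<\nu(s)\le1-s$ and
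\[
\nu(s)\,|\partial_sW|<H(q,\partial_qW,W)\quad\text{on }\{s<1,\ W\le v\}.
\]
The solution of $\dot s=\nu(s)$ with $s(0)=0$ exists for all $t\ge0$ and tends to $1$. Put $w(q,t)=W(q,s(t))$. Then $\min\{v,w\}$ is an upper fence. Its initial value is $v$, since $W(\cdot,0)\ge v$.
\end{proof}

\section{Applications and examples}

\subsection{Hamiltonians with a sign condition}

On $J^1M$ the translates $j^1(u_-+r)$ are the simplest candidates for barriers. They lead to the condition
\begin{equation}\label{sign}
r\,H(q,d_qu_-,u_-(q)+r)>0\quad\text{for all }q\in M.
\end{equation}
It holds for all $r\ne0$ if $\partial_uH>0$, the case considered under (H2) in \cite[Corollary 5.1]{JYZ1}.

\begin{corollary}
Let $(H,j^1u_-)$ be a system on $J^1M$.
\begin{enumerate}[(a)]
\item If \eqref{sign} holds for all $r\ne0$, then $D(t)\to0$ for every $\Lambda_0\in\cL$. Under \textup{(H1$'$)} every such $\Lambda_0$ contains a relaxing point. Under \textup{(H2$'$)} every Legendrian graph does.
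\item Assume \textup{(H1$'$)}, and let $m$ be either the maximum or the minimum of $u_0-u_-$. If \eqref{sign} holds for all $r\ne0$ in the closed interval between $0$ and $m$, then $j^1u_0$ contains a relaxing point.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) An isotopy from $\Lambda_-$ to $\Lambda_0$ misses $j^1(u_-\pm c)$ for large $c$. Lemma \ref{order}(3) gives $j^1(u_--c)\prec\Lambda_0\prec j^1(u_-+c)$. These two graphs are barriers, and $u_-\mp c$ are admissible. Apply Theorems \ref{main1}, \ref{main2} and \ref{main3}.

(b) Take $A=j^1(u_-+\min\{m,0\})$ and $B=j^1(u_-+\max\{m,0\})$. By Lemma \ref{graphs}, condition (i) of Theorem \ref{main2} holds if $m$ is the maximum, and (ii) holds if $m$ is the minimum.
\end{proof}

By the continuity argument of Remark \ref{contains}, part (b) shows that (H2) can be deleted from the two one-sided cases of \cite[Theorem 1.9]{JYZ1}.

\begin{example}\label{saddle}
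Let $u_-=0$. Suppose that $H(q,0,u)=g(u)$ for small $|u|$, where $ug(u)>0$ for $u\ne0$. At such points of $\{p=0\}$, equations \eqref{ch} give $\dot p=0$ and $\dot u=-g(u)$. So (H1$'$) holds, however $H$ depends on $p$. For $H=u-2p\sin q$ on $J^1\mathbb S^1$, the orbits $(0,p_0e^t,0)$ show that (H1) fails.
\end{example}

\subsection{Sharpness of Theorem \ref{main1}}\label{sharp}

\begin{example}[Orderability]
Suppose that $\cL$ is not orderable. By isotopy extension, $L\prec L$ for every $L\in\cL$. Subdividing an isotopy and using openness, we get $L\prec L'$ for all $L,L'\in\cL$. In $N$ take $\Lambda_0=j^1\epsilon$ and $H=\chi u$, where $\chi\in C_c^\infty(N)$ equals $1$ near $\Lambda_-$ and $0$ near $\Lambda_0$. The order hypothesis holds with $A=B=\Lambda_-$. However $\Lambda_t=\Lambda_0$, so $D(t)$ is a positive constant.
\end{example}

\begin{example}[The exponent]
On $J^1\mathbb S^1$, with $\mathbb S^1=\R/2\pi\mathbb Z$, take $H=2u-p\sin q$, $u_-=0$ and $u_0=\sin q$. The graphs $j^1(\pm1)$ are barriers, $\lambda_-=2$, and
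\[
\dot q=-\sin q,\qquad\dot p=(\cos q-2)p.
\]
Consider an orbit from $\Lambda_0$ with $q(0)\in[-\pi,\pi]$. If $|q(0)|\ge1$, then $|q(t)|\ge e^{-t}$. If $|q(0)|\le1$, then $|q(t)|\le e^{-t/2}$, so $\cos q(t)\ge1-e^{-t}/2$ and $p(t)\ge e^{-1/2}(\cos1)\,e^{-t}$. Hence $D(t)\ge\dist((0,0,0),\Lambda_t)\ge c\,e^{-\lambda_-t/2}$ for some $c>0$.
\end{example}

\subsection{A Legendrian graph with no relaxing point}

The construction starts from a flow on the cylinder $\mathbb S^1\times\R$ which attracts everything to $\{u=0\}$, with a saddle and a sink on that circle. We choose a closed curve that is tangent to the stable manifold of the saddle where it crosses it, and is elsewhere transverse to the strong stable foliation of the sink. Each point of the curve converges to the circle, but the tangent line at that point does not become horizontal.

\begin{proof}[Proof of Theorem \ref{main4}]
\textbf{Step 1: the model.} Put $a(x)=\frac12+\frac18\sin x$ and
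\[
H_0(q,p,u)=(1-p)\,u\,a(q-u)+p\sin(q-u),\qquad u_0(q)=2\pi+\sin q.
\]
Introduce
\[
x=q-u\in\mathbb S^1,\qquad z=1-p,\qquad y=p+\frac{uz}8=1-z\Big(1-\frac u8\Big).
\]
Writing $a=a(x)$, we have
\[
\partial_qH_0=y\cos x,\qquad\partial_pH_0=\sin x-ua,\qquad\partial_uH_0=za-y\cos x.
\]
Equations \eqref{ch} therefore give
\begin{equation}\label{model}
\dot x=\sin x,\quad\dot u=-au,\quad\dot z=z\,(y\cos x+pa),\quad\dot y=y\,\big((y-1)\cos x-za\big).
\end{equation}

On $j^1u_0$ we have $0\le z\le2$ and $4<u\le2\pi+1$, so $y>0$. By \eqref{model}, the conditions $z\ge0$, $y>0$ and $0<u\le2\pi+1$ persist in forward time. Since $1-u/8>1/12$, they imply $y\le1$ and $z<12$. Thus the forward orbits stay in $\{-11<p\le1,\ 0<u<8\}$ and exist for all $t\ge0$. Along them $u\to0$ and
\begin{equation}\label{ratio}
\frac d{dt}\Big(\frac zy\Big)=\big(\cos x+a(x)\big)\,\frac zy.
\end{equation}

Consider the orbit starting over $q_0\in[0,2\pi)$, so that $x(0)=q_0-\sin q_0$. If $q_0=0$, then $x\equiv0$ and $z\equiv0$, and the orbit converges to $(0,1,0)$. If $q_0\ne0$, then $x(0)\in(0,2\pi)$, so $x\to\pi$ and $\cos x+a(x)\to-\frac12$. By \eqref{ratio}, $0\le z\le z/y\to0$, and the orbit converges to $(\pi,1,0)$. Both limits are fixed points outside $j^10$.

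\medskip
\textbf{Step 2: a complete convex system.} Choose a smooth function $\theta$ with $\theta$ and $\theta'$ bounded, $\theta(u)=u$ for $|u|\le8$, and $u\theta(u)>0$ for $u\ne0$. Choose a smooth convex function $\chi$ which vanishes on $[-12,12]$ and satisfies $\chi(p)\ge e^{|p|}$ for large $|p|$. Put
\[
H(q,p,u)=H_0(q,p,\theta(u))+\chi(p).
\]
As $H_0$ is affine in $p$, the function $H$ is convex and superlinear in $p$. The orbits of Step 1 are unchanged. Moreover $H(q,0,u)=\theta(u)\,a(q-\theta(u))$ has the sign of $u$, and $\partial_uH(q,0,0)=a(q)>0$.

To check completeness, note that $|H-\chi|+|\partial_uH|\le C(1+|p|)$. Hence $1+|p|\le C'\log(2+|H|)$, and along any orbit
\[
|\dot H|=|H\,\partial_uH|\le C''\,|H|\log(2+|H|).
\]
So $H$, and with it $p$, is bounded on bounded time intervals. Then $\dot u$ is bounded there too, and no orbit escapes in finite time. This is the first system.

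\medskip
\textbf{Step 3: definiteness along the equilibria.} Let $\zeta\in C_c^\infty(\R)$ equal $1$ near $0$. For $\epsilon>0$ let $\Phi$ be the time-$\epsilon$ map of the Hamiltonian $\frac12\zeta(p)\,p^2\cos q$. This Hamiltonian does not depend on $u$, so $\Phi$ preserves $\alpha$. Also $\Phi$ fixes $\{p=0\}$ pointwise.

Consequently $H'=H\circ\Phi$ agrees with $H$ on $\{p=0\}$ and has the complete flow $\Phi^{-1}\varphi^t_H\Phi$. For small $\epsilon$, the Legendrian curve $\Phi^{-1}(j^1u_0)$ is the $1$-graph of a positive function. Its orbits converge to $\Phi^{-1}(0,1,0)$ or $\Phi^{-1}(\pi,1,0)$, and neither point lies on $j^10$.

Finally, as $p\to0$,
\[
\Phi(q,p,0)=\Big(q+\epsilon p\cos q+O(p^2),\ \ p+\tfrac\epsilon2p^2\sin q+O(p^3),\ \ \tfrac\epsilon2p^2\cos q+O(p^3)\Big).
\]
Substitution into $H_0$ gives
\[
H'(q,p,0)=p\sin q+\tfrac\epsilon2p^2\big(1+\cos^2q+a(q)\cos q\big)+O(p^3).
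\]
Since $0<a\le\frac58$, we obtain $\partial^2_{pp}H'\ge\frac38\epsilon$ on $j^10$. This is the second system.
\end{proof}

\end{document}
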